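\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sph}{\mathrm{S}}
\newcommand{\KS}{\widetilde{\mathcal{T}}}
\newcommand{\SpnC}{\mathrm{Sp}(n,\C)}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Splitting a degenerate principal series of $\SpnC$]{On the splitting of a degenerate principal series of complex symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gross and Clare which decomposes the natural unitary representation of $\SpnC$ on $L^2(\mathrm{P}^{2n-1}\C)$. Two vector fields produce every highest weight vector from the spherical one. The irreducibility of the two summands, their $K$-types and the eigenvalues of the Knapp-Stein operator all follow from elementary identities satisfied by these vector fields.
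\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Background and purpose}

The unitary degenerate principal series $\pi_{\mu,\delta}$ of $G=\SpnC$, $n\geq2$, act on sections of line bundles over $\mathrm{P}^{2n-1}\C$. Using non-commutative Fourier analysis on the nilradical of a parabolic subgroup, K.~I.~Gross \cite{Gross} showed that $\pi_{0,0}$ is the only reducible one and that it has two irreducible summands; see also \cite{Farmer}. P.~Clare \cite[Theorem 1]{Clare} identified these summands in three ways: by their $K$-types, as eigenspaces of the normalised Knapp-Stein operator, and as eigenspaces of a change of variables in a \emph{non-standard model}.

Clare's proof takes irreducibility from \cite{Gross}, and the $K$-types from the decomposition of $L^2(\Sph^{4n-1})$ under $\mathrm{Sp}(n)\times\mathrm{Sp}(1)$ given by R.~Howe and E.-C.~Tan \cite{HoweTan}. The eigenvalues come from Bochner's identity, an integral of Bessel functions and the action of a Weyl element of $\mathrm{Sp}(1)$. Later, G.~Mendousse \cite[Proposition 2.1]{Mendousse} recovered the $K$-types of $\pi_{\mu,\delta}$ from explicit highest weight vectors and Weyl's dimension formula. The summands can also be approached as theta lifts of the two characters of $\mathrm{O}(2,\C)/\mathrm{SO}(2,\C)$, or as special unipotent representations; see K.~D.~Wong \cite[Sections 2 and 3]{Wong}.

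The purpose of this note is to prove the whole theorem, irreducibility included, without these tools. Let $(x,y)$ be the coordinates on $\C^n\times\C^n$ and consider
\[A=x_1\frac{\partial}{\partial y_1},\qquad B=x_1\frac{\partial}{\partial y_2}-x_2\frac{\partial}{\partial y_1}.\]
The highest weight vectors of $\pi_{0,0}$ turn out to be the multiples of the functions $A^aB^b(|x|^2+|y|^2)^{-n}$. Both $A$ and $B^2$ come from the enveloping algebra of $G$, so an intertwining operator can detect only the parity of $b$. The Knapp-Stein operator anticommutes with $B$, so it does detect this parity.

Several ingredients are borrowed. The highest weight vectors appear, as polynomials, in \cite{HoweTan,Mendousse}, and following such vectors under the Lie algebra is a classical method, for which \cite{HoweTan} is a model. The Fourier realisation of Knapp-Stein operators and the non-standard model come from \cite{CKOP,KOP} in the real case and from \cite{Clare} in the complex case. We include short proofs of these facts and claim no novelty for them. What we have not found in the literature is the use of $B$, which lies outside the Lie algebra of $G$, to obtain irreducibility and eigenvalues together. Only textbook facts on distributions and on representations of Lie groups are assumed.

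The $K$-type formula has to be corrected on the way. The summands are separated by the parity of $l'$, as the computation in \cite{Clare} also shows, and not by the class of $l-l'$ modulo $4$, as stated there. See Remark~\ref{correction}.

\subsection*{Outline}
Section~\ref{setting} recalls the representations. Section~\ref{fourier} identifies the Knapp-Stein operators with a Fourier transform, and Section~\ref{nonstandard} derives their algebraic form, which is \cite[Theorem 2]{Clare}. The new argument occupies Section~\ref{ktypes} and ends with Theorem~\ref{main}.

\section{Setting and conventions}\label{setting}

\subsection{The group}

Fix $n\geq2$ and put $N=2n$, $m=n-1$. Brackets stand for the standard bilinear form, and also for the pairing of distributions with test functions. Vectors of $\C^N$ are written $X=(x,y)$ with $x,y\in\C^n$. The group $G=\SpnC$ is the stabiliser of
\[\omega\big((x,y),(x',y')\big)=\scal{y}{x'}-\scal{x}{y'},\]
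and $K=G\cap\mathrm{U}(N)=\mathrm{Sp}(n)$. We set $r=|x|^2+|y|^2$ and denote the sphere $r=1$ by $\Sph$, with Euclidean measure $\sigma$.

We use the maximal torus of $K$ formed by the maps $(x,y)\mapsto(t^{-1}x,ty)$, with $t$ diagonal and unitary. The usual positive roots then correspond to the maximal unipotent subgroup $U$ of $G$ generated by
\begin{equation}\label{U}
(x,y)\mapsto(gx,{}^tg^{-1}y)\qquad\text{and}\qquad(x,y)\mapsto(x,y+Mx),
\end{equation}
with $g$ lower unitriangular and $M$ symmetric. For $l\geq l'\geq0$, the irreducible $K$-module of highest weight $(l,l',0,\dots,0)$ is denoted by $V_n^{l,l'}$.

\subsection{The representations}

Write $[c]=c/|c|$ for $c\in\C^\times$. For $(\mu,\delta)\in\C\times\Z$, let $V^\infty_{\mu,\delta}$ consist of the smooth functions on $\C^N\setminus\{0\}$ such that
\begin{equation}\label{hom}
f(cX)=|c|^{-\mu-N}[c]^{-\delta}f(X)\qquad(c\in\C^\times),
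\end{equation}
with the action $\pi_{\mu,\delta}(g)f=f(g^{-1}\,\cdot)$. When $\mu\in i\R$, this action is unitary on the completion $V_{\mu,\delta}$ for the norm of $L^2(\Sph)$. Moreover, restriction to the hyperplane $x_1=1$ is a fixed multiple of a unitary map onto $L^2(\C^{N-1})$. These are the usual compact and non-compact pictures \cite[Chapter VII]{Knapp}.

\section{The symplectic Fourier transform}\label{fourier}

\subsection{Exchange of variables}

Put $\psi(z)=e^{-2i\pi\Re z}$. The \emph{symplectic} and \emph{partial} Fourier transforms
\[\F f(Y)=\int_{\C^N}f(X)\,\psi(\omega(X,Y))\,dX,\qquad
\widehat f(x,\eta)=\int_{\C^n}f(x,y)\,\psi(\scal{y}{\eta})\,dy\]
extend by continuity from Schwartz functions to tempered distributions. The first commutes with $G$, which preserves $\omega$ and $dX$. Let
\[E_{jk}=x_j\frac{\partial}{\partial y_k},\]
where $\partial/\partial y_k$ is the holomorphic derivative, so that $\partial\bar y_j/\partial y_k=0$.

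\begin{lemma}\label{flip}
For every tempered distribution $f$,
\[\widehat{\F f}(x,\eta)=\widehat f(\eta,x)\qquad\text{and}\qquad\F E_{jk}f=E_{kj}\F f.\]
\end{lemma}

\begin{proof}
By density we may assume that $f$ is a Schwartz function. Then $\F f(x,y)=\int\widehat f(\eta,x)\,\psi(-\scal{\eta}{y})\,d\eta$, and Fourier inversion gives the first identity. The second follows, since $\widehat{E_{jk}f}=i\pi x_j\eta_k\widehat f$.
\end{proof}

We recall two facts from \cite[Theorems 3.2.3 and 7.1.18]{Hormander}. A homogeneous distribution on $\R^{2N}$ whose degree has real part greater than $-2N$ is determined by its restriction to $\R^{2N}\setminus\{0\}$. If a homogeneous distribution is smooth off the origin, then it is tempered and its Fourier transform is smooth off the origin.

For $\mu\in i\R$, the elements of $V^\infty_{\mu,\delta}$ are locally integrable on $\C^N$. By the first fact, they are exactly the distributions which satisfy \eqref{hom} and are smooth off the origin. As $E_{jk}$ preserves \eqref{hom}, its pointwise and distributional actions on this space agree. Finally, the second fact and the relation $(\F f)(c\,\cdot)=|c|^{-2N}\F\big(f(c^{-1}\cdot)\big)$ show that $\F$ maps $V^\infty_{-\mu,-\delta}$ to $V^\infty_{\mu,\delta}$.

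\subsection{Knapp-Stein integrals}

Put $s=\mu+N$, let $\epsilon\in\{0,1\}$ have the parity of $\delta$, and set
\[C(\mu,\delta)=2\,i^\epsilon\,\pi^{s-\frac12}\,\frac{\Gamma\left(\frac{1+\epsilon-s}{2}\right)}{\Gamma\left(\frac{\epsilon+s}{2}\right)}.\]
This constant comes from a classical formula on the real line \cite[Chapter II]{GS}: for $0<\Re s<1$, in the sense of tempered distributions,
\begin{equation}\label{line}
\frac12\int_\R|t|^{s-1}[t]^\delta e^{-2i\pi t\rho}\,dt=\frac{|\rho|^{-s}[\rho]^{-\delta}}{C(\mu,\delta)}.
\end{equation}
Its value may be checked by pairing both sides with $\rho^\epsilon e^{-\pi\rho^2}$.

\begin{definition}
The \emph{normalised Knapp-Stein operator} on $V^\infty_{-\mu,-\delta}$ is given by
\[\KS_{\mu,\delta}f(Y)=\frac1{C(\mu,\delta)}\int_\Sph f(X)\,|\Re\omega(X,Y)|^{-s}\,[\Re\omega(X,Y)]^{-\delta}\,d\sigma(X)\]
for $0<\Re s<1$, and elsewhere by meromorphic continuation in $\mu$, the restriction $f|_\Sph$ being kept fixed.
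\end{definition}

\begin{proposition}\label{KSF}
For $\mu\in i\R$, one has $\KS_{\mu,\delta}=\F$ on $V^\infty_{-\mu,-\delta}$.
\end{proposition}

\begin{proof}
Let $\varphi\in C_c^\infty(\C^N\setminus\{0\})$. For $X\in\Sph$, let $\varphi_X(\rho)$ be the integral of $\varphi$ over the real hyperplane $\Re\omega(X,\cdot)=\rho$. If $\Re s>0$, then $f\in V^\infty_{-\mu,-\delta}$ is locally integrable and tempered, and polar coordinates give
\[\scal{\F f}{\varphi}=\frac12\int_\Sph f(X)\int_\R|t|^{s-1}[t]^\delta\int_\R\varphi_X(\rho)e^{-2i\pi t\rho}\,d\rho\,dt\,d\sigma(X).\]
For fixed $f|_\Sph$, this is holomorphic on the half-plane $\Re s>0$. By \eqref{line}, it equals $\scal{\KS_{\mu,\delta}f}{\varphi}$ when $0<\Re s<1$. It is therefore the required continuation.
\end{proof}

\section{Intertwiners in the non-standard model}\label{nonstandard}

Let $\mu\in i\R$. The \emph{non-standard model} of $\pi_{\mu,\delta}$ is obtained by transport along the map $\alpha:V_{\mu,\delta}\to L^2(\C\times\C^m\times\C^m)$ defined by
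\[\alpha f(\tau,u,v)=\int_{\C\times\C^m}f\big((1,u),(2t,z)\big)\,\psi\big(t\tau+\scal zv\big)\,dt\,dz,\]
the integral being a Plancherel transform. Up to a constant independent of $(\mu,\delta)$, this map is unitary and onto. The operator
\[T_{\mu,\delta}H(\tau,u,v)=\left|\frac\tau2\right|^{\mu}[\tau]^{\delta}\,H\left(\tau,\frac2\tau v,\frac\tau2u\right)\]
is unitary as well, because the substitution preserves Lebesgue measure.

\begin{proposition}\label{alg}
For $(\mu,\delta)\in i\R\times\Z$, one has $\alpha\circ\KS_{\mu,\delta}=T_{\mu,\delta}\circ\alpha$. In particular, $\KS_{\mu,\delta}$ extends to a unitary intertwining operator from $V_{-\mu,-\delta}$ onto $V_{\mu,\delta}$.
\end{proposition}

\begin{proof}
Let $f\in V^\infty_{-\mu,-\delta}$ and $\chi(c)=|c|^\mu[c]^\delta$. Since $f=O(r^{-n})$, the function $f(x,\cdot)$ is square-integrable, locally uniformly in $x\neq0$. On the set $x\neq0$, the distribution $\widehat f$ is therefore the function obtained by Plancherel transform in $y$. Write $x=(x_1,\tilde x)$ and $\eta=(\eta_1,\tilde\eta)$. The substitution $y=x_1\cdot(2t,z)$ gives, almost everywhere,
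\[\widehat f(x,\eta)=4\chi(x_1)\,\alpha f(\tau,u,v),\qquad(\tau,u,v)=\left(2x_1\eta_1,\ \tilde x/x_1,\ x_1\tilde\eta\right).\]
The same holds for $\F f$, with $\chi^{-1}$ in place of $\chi$. On the set $x_1\eta_1\neq0$, exchanging $x$ and $\eta$ turns $(\tau,u,v)$ into $(\tau,2v/\tau,\tau u/2)$, so Lemma~\ref{flip} reads
\[\alpha\F f(\tau,u,v)=\chi(\tau/2)\,\alpha f(\tau,2v/\tau,\tau u/2)\]
for almost all $(x,\eta)$. As $(x_1,\tau,u,v)$ are coordinates on this set, the equality holds for almost all $(\tau,u,v)$. Proposition~\ref{KSF} concludes the proof.
\end{proof}

\begin{remark}
Two signs differ from \cite{Clare}, where $C(\mu,\delta)$ has the opposite sign for odd $\delta$ and the multiplier in $T_{\mu,\delta}$ is $\chi(\tau/2)^{-1}$. The computations above force our choices. Neither difference affects $\KS_{0,0}$ or $T_{0,0}$.
\end{remark}

\section{\texorpdfstring{$K$-types and reducibility}{K-types and reducibility}}\label{ktypes}

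\subsection{Highest weight vectors}

Put $p=x_1\bar y_1$ and $q=x_1\bar y_2-x_2\bar y_1$. For integers $a,b\geq0$, the function
\[f_{a,b}=p^a\,q^b\,r^{-n-a-b}\]
belongs to $V^\infty_{0,0}$ and has weight $(2a+b,b,0,\dots,0)$.

\begin{lemma}\label{hwv}
Each $f_{a,b}$ generates an irreducible $K$-module $W_{a,b}\simeq V_n^{2a+b,b}$, and $V_{0,0}$ is the Hilbert sum of these pairwise inequivalent modules.
\end{lemma}

\begin{proof}
Let $X^*=(\bar y,-\bar x)$. Since $\omega(Y,X^*)$ is the Hermitian product of $Y$ and $X$, the map $X\mapsto X^*$ commutes with $K$. Let $\mathcal P_d$ be the space of holomorphic polynomials $P(X,X')$ of bidegree $(d,d)$ on $\C^N\times\C^N$, with the diagonal action of $K$. Then
\[P\longmapsto r^{-n-d}P(X,X^*)\]
embeds $\mathcal P_d$ in $V_{0,0}$ as a $K$-module. The images increase with $d$, and their union is dense by the Stone-Weierstrass theorem on $\mathrm P^{N-1}\C$. The action of $K$ on $\mathcal P_d$ complexifies to the diagonal action of $G$, so the highest weight vectors of $\mathcal P_d$ are its $U$-invariant weight vectors.

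The polynomials
\[\mathbf p=x_1x_1',\qquad\mathbf q=x_1x_2'-x_2x_1',\qquad\mathbf r=\omega(X,X')\]
are $U$-invariant, and they become $p,q,r$ when $X'=X^*$. Let $P\in\mathcal P_d$ be $U$-invariant, and take a pair $(X,X')$ with $x_1\mathbf q\neq0$. We move this pair in three steps, none of which changes the values of $P,\mathbf p,\mathbf q,\mathbf r$.
\begin{itemize}
\item Replace $(X,X')$ by $(X/x_1,x_1X')$, so that $x_1=1$.
\item Now $x$ and $(x'-\mathbf px)/\mathbf q$ are the first two columns of a lower unitriangular matrix. Taking its inverse as $g$ in \eqref{U}, we reach $x=e_1$ and $x'=\mathbf pe_1+\mathbf qe_2$.
\item Choose the first column of $M$ in \eqref{U} to make $y=0$. The entries $M_{k2}$ with $k\geq2$ remain free; choose them to make $y'_k=0$ for $k\geq2$. Then $y'=-\mathbf re_1$, by the definition of $\mathbf r$.
\end{itemize}
Hence, on a dense set and therefore everywhere,
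\[P(X,X')=P\big((e_1,0),(\mathbf pe_1+\mathbf qe_2,-\mathbf re_1)\big).\]
The $U$-invariants of $\mathcal P_d$ are thus spanned by the monomials $\mathbf p^a\mathbf q^b\mathbf r^{d-a-b}$ with $a+b\leq d$. These have distinct weights and are sent to the $f_{a,b}$. The lemma follows from the theorem of the highest weight.
\end{proof}

\subsection{Two raising operators}

Let $\mathfrak g$ be the Lie algebra of the real Lie group $G$. Let $\mathcal U$ be the complex algebra of operators on $V^\infty_{0,0}$ generated by $d\pi_{0,0}(\mathfrak g)$. Recall that $A=E_{11}$ and $B=E_{12}-E_{21}$.

\begin{lemma}\label{AB}
The operators $A$ and $B$ have the following properties:
\begin{enumerate}
\item[(i)] $Af_{a,b}=-(n+a+b)f_{a+1,b}$ and $Bf_{a,b}=-(n+a+b)f_{a,b+1}$;
\item[(ii)] $\F A=A\F$ and $\F B=-B\F$;
\item[(iii)] $A$ and $B^2$ belong to $\mathcal U$.
\end{enumerate}
\end{lemma}

\begin{proof}
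The derivations $A$ and $B$ annihilate $p$ and $q$, while $Ar=p$ and $Br=q$. This gives (i), and (ii) follows from Lemma~\ref{flip}.

For symmetric $M$ and $z\in\C$, the map $(x,y)\mapsto(x,y+zMx)$ lies in $G$. Applying $\partial/\partial z$ at $z=0$ to $f(x,y+zMx)$ shows that each $E_{jk}+E_{kj}$ belongs to $\mathcal U$. Since $E_{12}E_{21}=E_{21}E_{12}=E_{11}E_{22}$, we have
\[B^2=(E_{12}+E_{21})^2-4E_{11}E_{22},\]
and (iii) follows.
\end{proof}

The last identity is a familiar relation in the invariant theory of $\mathrm O(2)$: up to a constant, the square of the determinant of two vectors is their Gram determinant.

\subsection{\texorpdfstring{Decomposition of $\pi_{0,0}$}{Decomposition of pi(0,0)}}

\begin{theorem}[Gross, Clare]\label{main}
For $n\geq2$, one has $\pi_{0,0}=\pi_{0,0}^+\oplus\pi_{0,0}^-$, where $\pi_{0,0}^+$ and $\pi_{0,0}^-$ are irreducible and inequivalent. Each of the following properties determines the two summands.
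\begin{enumerate}
\item Their restrictions to $K$ are
\[\pi_{0,0}^+\big|_K\simeq\bigoplus_{\substack{l\geq l'\geq0\\ l,\,l'\ \mathrm{even}}}V_n^{l,l'},\qquad
\pi_{0,0}^-\big|_K\simeq\bigoplus_{\substack{l\geq l'\geq0\\ l,\,l'\ \mathrm{odd}}}V_n^{l,l'}.\]
\item The space of $\pi_{0,0}^\pm$ is the $(\pm1)$-eigenspace of $\KS_{0,0}$ in $V_{0,0}$.
\item In the non-standard model, the space of $\pi_{0,0}^\pm$ is the $(\pm1)$-eigenspace of $T_{0,0}$ in $L^2(\C^{2m+1})$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions~\ref{KSF} and~\ref{alg}, $\KS_{0,0}=\F$ is a unitary operator on $V_{0,0}$ commuting with $G$. By Lemma~\ref{hwv} and Schur's lemma, any bounded operator commuting with $G$ acts on each $W_{a,b}$ by a scalar.

In particular, $\F f_{0,0}$ is a multiple of $f_{0,0}=r^{-n}$. The Gaussian $e^{-\pi r}$ is its own Fourier transform, so $\scal{\F f_{0,0}}{e^{-\pi r}}=\scal{f_{0,0}}{e^{-\pi r}}>0$ and $\F f_{0,0}=f_{0,0}$. By Lemma~\ref{AB}(i), $f_{a,b}$ is a multiple of $A^aB^bf_{0,0}$, and (ii) gives
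\[\F f_{a,b}=(-1)^bf_{a,b}.\]
Thus $V_{0,0}$ is the sum of the $(\pm1)$-eigenspaces of $\F$. They are $G$-stable, and they are the Hilbert sums of the $W_{a,b}$ with $b$ even and with $b$ odd respectively. Define $\pi_{0,0}^\pm$ by (2). Then (1) holds because $(l,l')=(2a+b,b)$, and (3) holds by Proposition~\ref{alg}.

Finally, let $\Pi$ be the orthogonal projection onto a closed $G$-stable subspace, and let $c_{a,b}$ be its eigenvalue on $W_{a,b}$. As $\Pi$ is bounded and commutes with $G$, it commutes with the enveloping algebra on smooth vectors. Hence $\Pi Df_{a,b}=c_{a,b}Df_{a,b}$ for all $D\in\mathcal U$. Taking $D=A$ and $D=B^2$, as Lemma~\ref{AB}(iii) allows, we obtain from (i)
\[c_{a+1,b}=c_{a,b}=c_{a,b+2}.\]
So $\Pi$ is scalar on each of $\pi_{0,0}^\pm$, and both are irreducible. They are inequivalent by (1).
\end{proof}

\begin{remark}\label{correction}
The statement of \cite[Theorem 1]{Clare} assigns $V_n^{l,l'}$ to one summand or the other according to the class of $l-l'$ modulo $4$. This would separate $V_n^{0,0}$ from $V_n^{2,0}$, which is impossible because $A\in\mathcal U$ and $Af_{0,0}=-nf_{1,0}$. Formula (1) agrees with the eigenvalue $(-1)^{l'}$ reached at the end of the proof in \cite{Clare}, and with \cite[Proposition 2.3]{Wong}. The hypothesis $n\geq2$ is also necessary: for $n=1$ there is no operator $B$, and $\pi_{0,0}$ is an irreducible principal series representation of $\mathrm{SL}(2,\C)$.
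\end{remark}

\subsection{Perspectives}

The same two operators compute the $K$-spectrum along the whole spherical series. For $\mu\in i\R$, put $f^\mu_{a,b}=r^{-\mu/2}f_{a,b}\in V^\infty_{\mu,0}$. Pairing with the Gaussian when $a=b=0$, then applying $A^aB^b$, gives
\[\KS_{\mu,0}\,f^{-\mu}_{a,b}=(-1)^b\,\pi^{-\mu}\,\frac{\Gamma\left(n+a+b+\frac\mu2\right)}{\Gamma\left(n+a+b-\frac\mu2\right)}\,f^{\mu}_{a,b}.\]
One may ask whether larger determinants, in the role of $B$, give an equally direct treatment of the other pairs of unipotent representations studied in \cite{Wong}.

\end{document}
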